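\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\tgr}{\widetilde{\gr}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title{Branched covers and the absolute $\qq$-grading\\ on Heegaard Floer homology}
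\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Lipshitz used covering spaces to recover the relative $\qq$-grading on Heegaard Floer homology from the relative $\zz$-grading, and asked whether covers can also produce the absolute $\qq$-grading. We show that they can, provided branching is allowed. The absolute grading is the only lift of the relative $\zz$-grading that takes the usual values on $S^3$ and $S^1\times S^2$ and obeys one covering law: after correction by a linking number, the degree of the preimage of a generator depends only on the permutation character of the cover. For every closed oriented $3$-manifold, the absolute grading can be read from relative gradings in a single pair of $7$-fold covers of a grid diagram. Unbranched covers do not suffice.
\end{abstract}

\section{Introduction}

Heegaard Floer homology, due to P.~Ozsv\'ath and Z.~Szab\'o \cite{OS1}, assigns groups $\HF(Y,\ft)$, $HF^\pm(Y,\ft)$ and $HF^\infty(Y,\ft)$ to a closed oriented $3$-manifold $Y$ with a $\spinc$ structure $\ft$. When $\ft$ is torsion, these groups have a relative $\zz$-grading $\gr$, which can be read from domains in a Heegaard diagram. They also have an absolute $\qq$-grading $\tgr$ \cite{OS3}. Its definition is of a different kind: one bounds $Y$ by a $4$-manifold and uses the signature of that manifold.

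In \cite{LL}, D.~Lee and R.~Lipshitz showed that the differences of $\tgr$ between torsion $\spinc$ structures are determined by $\gr$ and the requirement that they multiply by $n$ in an $n$-fold cover. They observed that $\tgr$ itself is not multiplicative, even for lens spaces, and posed the problem of constructing it from covering spaces \cite[Section~6]{LL}. Since then, the relative $\qq$-grading has been recovered from bordered Floer homology \cite{LOT}, and J.~Greene has given a formula for $\tgr$ on certain diagrams of branched double covers \cite{Greene}. V.~Ramos and Y.~Huang \cite{RH} identified $\tgr$ with R.~Gompf's invariant $\theta$ of a plane field \cite{Gompf}; see also \cite{Lescop}. The change in such invariants under a cover is governed by a signature defect; see \cite{KM,Roso} for unbranched covers and \cite{Ito} for cyclic branched covers. These descriptions of the absolute grading all have a signature as an input. To our knowledge, the problem of Lee and Lipshitz has remained open.

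In this paper we solve it using covers branched along links. Instead of comparing a cover with its base, we compare two covers of the same base that have the same permutation character, as in T.~Sunada's construction of isospectral manifolds \cite{Sunada}. For such covers $p$ and $p'$ the signature defects cancel, and a generator $\xx$ satisfies
\[
\tgr(p^{-1}\xx)+\tfrac14\lk(p)=\tgr(p'^{-1}\xx)+\tfrac14\lk(p'),
\]
where $\lk$ is the self-linking number of the preimage of the branch link. Our main result is that this law, together with $\gr$ and the values on $S^3$ and $S^1\times S^2$, determines $\tgr$ for every $Y$ and every torsion $\ft$. We do not assume the multiplicativity axiom of \cite{LL}, so the relative $\qq$-grading is recovered along the way. We also give a formula for $\tgr$ in terms of relative gradings in two $7$-fold covers of a grid diagram. See Theorems~\ref{main} and~\ref{seven}. Branching cannot be avoided: the behavior of $\tgr$ under all finite unbranched covers does not determine it (Proposition~\ref{unbranched}).

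The statements involve no $4$-manifolds, although our proof that $\tgr$ obeys the law does. The grading on $\CF$ determines those on the other three complexes, so we discuss only $\CF$.

The paper is organized as follows. Section~2 formulates the covering law and the two theorems. Section~3 proves that $\tgr$ obeys the law. In Section~4 we show how to change the topology, or the $\spinc$ structure, of one cover in a pair while keeping everything else fixed, and in Section~5 we deduce the theorems. A computation for lens spaces is postponed to Section~6, which also shows that our hypotheses are needed. Section~7 lists some questions.

\section{Gradings and branched covers}

\subsection{Review of the relative gradings}

We use coefficients in $\ff=\zz/2$. All $3$-manifolds are closed and oriented, and all except total spaces of covers are connected. Diffeomorphisms preserve orientation, and Heegaard diagrams are weakly admissible.

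Let $\cS=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta,\bz)$ be an $\ell$-pointed Heegaard diagram for $Y$, as in \cite[Section~2.1]{LL}. A generator $\xx$ determines a $\spinc$ structure $s(\xx)$. If $s(\xx)=s(\yy)$ is torsion, then
\[
\gr(\xx,\yy)=e(A)+n_\xx(A)+n_\yy(A)
\]
for any domain $A$ from $\xx$ to $\yy$ that avoids $\bz$. Allowing rational coefficients in $A$ extends $\gr$ to the relative $\qq$-grading $\Gr$ of Lee and Lipshitz, which is defined whenever $s(\xx)$ and $s(\yy)$ are torsion. By \cite[Theorem~4.1]{LL}, $\Gr(\xx,\yy)=\tgr(\xx)-\tgr(\yy)$.

Joining the regions that contain basepoints by $\ell-1$ tubes gives a pointed diagram for $Y\#(\#^{\ell-1}S^1\times S^2)$ with the same chain complex. We use it to define $\tgr$ on $\cS$. Then there is a graded isomorphism
\begin{equation}\label{kunneth}
H(\CF(\cS,\ft))\cong\HF(Y,\ft)\otimes(\ff_{1/2}\oplus\ff_{-1/2})^{\otimes(\ell-1)}.
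\end{equation}
The following well-known fact lets us pass between gradings on homology and gradings on chains.

\begin{lem}\label{nonzero}
If $\ft$ is torsion, then $\HF(Y,\ft)\neq0$.
\end{lem}
\begin{proof}
By \cite[Theorem~10.12]{OS2}, the fully twisted group $\underline{HF}^\infty(Y,\ft)$ is $\ff[U,U^{-1}]$ with $H^1(Y)$ acting trivially. It agrees with $\underline{HF}^+(Y,\ft)$ in high degrees. Localize $\underline{CF}^+$ at the augmentation ideal of $\ff[H^1(Y)]$. The result is a bounded-below complex of finitely generated free modules with nonzero homology. By Nakayama's lemma its reduction $CF^+(Y,\ft)$ has nonzero homology, and hence so does $\CF(Y,\ft)$.
\end{proof}

\begin{defin}
An \emph{absolute lift} of $\gr$ is a rule $a$ that assigns to each pair $(Y,\ft)$, with $\ft$ torsion, an absolute $\qq$-grading on $\HF(Y,\ft)$ refining $\gr$, so that diffeomorphic pairs have isomorphic graded groups. We extend $a$ to the generators of every diagram by requiring \eqref{kunneth} to be a graded isomorphism. The lift is \emph{normalized} if it puts $\HF(S^3)$ in degree $0$ and $\HF(S^1\times S^2)$ in degrees $\pm\frac12$.
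\end{defin}

By Lemma~\ref{nonzero}, the absolute lifts are exactly the gradings $\tgr+f(Y,\ft)$, where $f$ is an arbitrary $\qq$-valued diffeomorphism invariant.

\subsection{The covering law}

A \emph{diagram for an oriented link} $L\subset Y$ is an $\ell$-pointed diagram with a second set $\bw$ of $\ell$ basepoints, one in each component of $\Sigma\sm\boldsymbol\alpha$ and one in each component of $\Sigma\sm\boldsymbol\beta$ \cite{OS4}. For a compatible Morse function, $L$ runs up the flow lines through $\bw$ and down those through $\bz$. Grid diagrams are examples, with $Y=S^3$. Gradings and $\spinc$ structures will always refer to $\bz$.

An action of $\pi_1(Y\sm L)$ on a finite set determines a cover $p:X\to Y$ branched along $L$. We allow $X$ to be disconnected, and we allow meridians to act trivially. The \emph{character} of $p$ is the function that counts the fixed points of each element of $\pi_1(Y\sm L)$.

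Choose the Morse function and its gradient-like field to be rotation invariant in a tube $L\times D^2$. Near a component $K$ of $\tilde L=p^{-1}(L)$, the map $p$ multiplies the angular coordinate by the ramification index $e_K$ and preserves the radius. So the function and the field lift to $X$, and the preimage of the diagram is a diagram for $\tilde L\subset X$; compare \cite{GRS}. It is weakly admissible, since a nonnegative periodic domain pushes forward to one. The preimage $p^{-1}\xx$ of a generator is a generator. If $X$ is disconnected, $a(p^{-1}\xx)$ means the sum of the degrees over the components.

Orient $\tilde L$ by lifting the orientation of $L$, and give each component multiplicity one. We call $p$ a \emph{torsion cover} if $[L]=0$ in $H_1(Y;\qq)$ and $[\tilde L]=0$ in $H_1(X;\qq)$. We will see in Section~3 that $s(p^{-1}\xx)$ is then torsion whenever $s(\xx)$ is. Fix a framing of $L$. For each component $K$ of $\tilde L$, let $K^+$ be $1/e_K$ times the part of the preimage of the framing curves that lies near $K$. This is a rational push-off of $K$. For a torsion cover, set
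\[
\lk(p)=\lk_X\Big(\tilde L,\ \sum_KK^+\Big)\in\qq .
\]

\begin{defin}
An absolute lift $a$ \emph{obeys the covering law} if
\begin{equation}\label{law}
a(p^{-1}\xx)+\tfrac14\lk(p)=a(p'^{-1}\xx)+\tfrac14\lk(p')
\end{equation}
whenever $\xx$ is a generator of a diagram for a framed oriented link $L\subset Y$, the structure $s(\xx)$ is torsion, and $p$ and $p'$ are torsion covers branched along $L$ with the same character.
\end{defin}

\begin{thm}\label{main}
There is exactly one normalized absolute lift of $\gr$ that obeys the covering law, and it is the Ozsv\'ath--Szab\'o grading $\tgr$. For the uniqueness, it is enough to impose \eqref{law} on grid diagrams of links in $S^3$.
\end{thm}

\subsection{How to compute}

Let $\Gr_0$ be the absolute grading that refines $\Gr$ and for which the highest and lowest degrees of $\bigoplus_{\ft\text{ torsion}}H(\CF(\cS,\ft))$ add up to zero. It is defined from the relatively graded complex alone. By \eqref{kunneth},
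\[
\tgr=\Gr_0+c(Y)
\]
on every diagram for $Y$, where $c(Y)$ is the average of the highest and lowest values of $\tgr$ on $\bigoplus_{\ft\text{ torsion}}\HF(Y,\ft)$. This number is precisely what the construction of \cite{LL} leaves undetermined. One application of the covering law supplies it.

\begin{thm}\label{seven}
For every $Y$ there are a link $L\subset S^3$ and $7$-fold torsion covers
\[
p:\#^4Y\to S^3,\qquad p':\#^4(-Y)\to S^3
\]
branched along $L$, with the same character and with $\lk(p)=\lk(p')$. For any such covers, and any generator $\xx$ of any diagram for $L$,
\begin{equation}\label{formula}
c(Y)=\tfrac18\big(\Gr_0(p'^{-1}\xx)-\Gr_0(p^{-1}\xx)\big).
\end{equation}
If $Y$ is an integer homology sphere, one may instead take the total spaces to be $Y$ and $S^3$, and then $\tgr(p^{-1}\xx)=\Gr_0(p'^{-1}\xx)$.
\end{thm}

Seven is the least degree in which connected covers can be used in this way, because transitive actions of degree at most six with the same character are isomorphic \cite{Perlis}. We make no claim that \eqref{formula} is efficient: the link $L$ may be large.

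\section{Bordisms and the covering law}

\subsection{Vector fields}

Let $v$ be a nowhere zero vector field on a possibly disconnected $3$-manifold $X$, and suppose that $v^\perp$ has torsion Euler class. Gompf \cite[Section~4]{Gompf} shows that $X$ bounds an almost complex $4$-manifold $(W,J)$ in which $J$ takes the outward normal $\mathbf n$ to $v$, and that
\[
\theta(v)=c_1(W,J)^2-2\chi(W)-3\sigma(W)
\]
depends only on the homotopy class of $v$. We need a version valid for any $W$. For exact $2$-forms on $X$, write $\langle d\eta,\omega\rangle=\int_X\eta\wedge\omega$. This pairing is symmetric, and it computes linking numbers on Thom forms of disjoint cycles.

\begin{lem}\label{CW}
Let $W$ be a compact oriented $4$-manifold with boundary $X$. Let $\nabla$ be a metric connection on $TW$ that is a product on a collar and makes $\mathbf n$ and $v$ parallel along $X$. If $\omega$ is the resulting Euler form of $v^\perp$, then
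\[
\theta(v)=\int_Wp_1(\nabla)-3\sigma(W)-\langle\omega,\omega\rangle .
\]
\end{lem}
\begin{proof}
By the signature theorem and Novikov additivity, the right side depends only on the data along $X$. So we may take $W$ almost complex, as above, and $\nabla$ unitary. Then $p_1=c_1\wedge c_1-2c_2$ as forms. Since $\mathbf n$ is parallel, $\int_Wc_2=\chi(W)$. Write $\omega=d\eta$ and extend $\eta$ over $W$. The form $c_1-d\eta$ represents a relative lift of $c_1(W,J)$, so Stokes' theorem gives $c_1(W,J)^2=\int_Wc_1\wedge c_1-\langle\omega,\omega\rangle$.
\end{proof}

Ramos and Huang \cite[Section~2.1]{RH} associate to a generator $\xx$ a nowhere zero vector field $V(\xx)$ representing $s(\xx)$. It is obtained from a gradient-like field by inserting fixed models in balls around the flow lines through $\xx$ and through the basepoint. The model at the basepoint is invariant under rotation about the axis containing the flow line, and along that axis it points in the downward direction of the flow line.

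\begin{thm}[Ramos--Huang {\cite[Theorem~1.1 and Corollary~4.3]{RH}}]\label{RH}
There is a universal constant $\kappa$ such that $\tgr(\xx)=\frac14\theta(V(\xx))+\kappa$ for every generator $\xx$ of a pointed diagram with $s(\xx)$ torsion.
\end{thm}

The value of $\kappa$ plays no role here. For an $\ell$-pointed diagram, define $V(\xx)$ by using the same model at each basepoint.

\begin{lem}\label{multi}
There is a universal constant $\kappa'$ such that $\tgr(\xx)=\frac14\theta(V(\xx))+\kappa+(\ell-1)\kappa'$ for every generator $\xx$ of an $\ell$-pointed diagram with $s(\xx)$ torsion.
\end{lem}
\begin{proof}
Adding a tube between two basepoint regions, and forgetting one of the two basepoints, replaces two model balls by a copy of $S^2\times[0,1]$ carrying a fixed vector field. Nothing else changes. In Lemma~\ref{CW}, use fixed connections on these pieces for which $v^\perp$ is flat, and pass from the old $W$ to the new one by attaching a $1$-handle along the two balls. The signature is unchanged. So is $\langle\omega,\omega\rangle$, since a primitive of $\omega$ can be chosen to vanish on the balls. The integral of $p_1$ over the handle is a universal constant. Thus each tube changes $\theta$ by a universal constant, and Theorem~\ref{RH} applies after $\ell-1$ steps.
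\end{proof}

Suppose now that $v$ is a nowhere zero field on $Y$ that equals the longitudinal field $\partial_\varphi$ on a tube $L\times D^2$. If $p:X\to Y$ is branched along $L$, the pullback of $v$ extends across $\tilde L$ to a nowhere zero field $\tilde v$, which we call the \emph{lift} of $v$.

For a link diagram, place the model balls at $\bz$ inside the tube, with their axes along $L$. Then $V(\xx)$ is rotation invariant in the tube and positively tangent to $L$. After a rotation-invariant homotopy and a shrinking of the tube, it becomes a field $v$ as above. In polar coordinates $V(p^{-1}\xx)$ is given by the same formulas as $V(\xx)$, so it differs from the pullback only by a positive factor in the angular component. Therefore
\begin{equation}\label{lifted}
V(p^{-1}\xx)\text{ is homotopic to }\tilde v .
\end{equation}

\subsection{The Ozsv\'ath--Szab\'o grading obeys the law}

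\begin{prop}\label{exists}
If $s(\xx)$ is torsion and $p$ is a torsion cover, then $s(p^{-1}\xx)$ is torsion. The grading $\tgr$ obeys the covering law.
\end{prop}
\begin{proof}
The two covers to be compared come from a single homomorphism $\pi_1(Y\sm L)\to G$ onto a finite group, and from two $G$-sets. Let $S$ be a $G$-set of size $n$, and let $p:X_S\to Y$ be the corresponding cover. The number of components of $X_S$ is the number of orbits in $S$. The number of basepoints over a point of $\bz$ is the number of cycles of a meridian. Both are determined by the character. By Lemma~\ref{multi} and \eqref{lifted}, it remains to show that, for torsion covers, $\tilde v^\perp$ has torsion Euler class and $\theta(\tilde v)+\lk(p)$ depends only on the character.

\emph{Step 1: a bordism.} Let $E$ be the exterior of $L$, and use the framing to write each boundary torus as $S^1\times\partial D^2$. The monodromies of the two factors commute, and their orders divide $|G|$. Let $F_0$ consist of one planar surface with $|G|$ boundary circles for each component of $L$. Glue $F_0\times\partial D^2$ to $|G|$ copies of $E$. The principal $G$-bundle extends over the resulting closed $3$-manifold. Since $\Omega_3(BG)\cong H_3(G;\zz)$ is finite, some number of copies of this manifold bound a $4$-manifold $W_0$ over which the bundle extends. Let $F$ be the same number of copies of $F_0$, and put
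\[
W=W_0\cup_{F\times\partial D^2}(F\times D^2).
\]
Then $\partial W$ consists of $k>0$ copies of $Y$. Each $S$ determines a cover $W_S\to W$, branched along $F\times0$, whose boundary is $k$ copies of $X_S$.

Let $\hat W$ be the cover for $S=G$. Choose a $G$-invariant decomposition $H^2(\hat W,\partial\hat W;\rr)=H^+\oplus H^-\oplus H^0$ into positive, negative and null parts. The real cohomology of a quotient of $\hat W$ is the invariant part, with its form scaled by a positive constant. Hence
\[
\sigma(W_S)=\dim\operatorname{Hom}_G(\rr[S],H^+)-\dim\operatorname{Hom}_G(\rr[S],H^-),
\]
which depends only on the character.

\emph{Step 2: connections.} Choose $\nabla$ on $TW$ as in Lemma~\ref{CW}, with the same restriction to every copy of $Y$. Over $F\times D^2$, take it to be the sum of the Levi-Civita connection of a metric on $F$ that is a product near $\partial F$ and the trivial connection on $TD^2$. The Euler form $\omega$ of $v^\perp$ then vanishes on $L\times D^2$.

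Let $L_i$ be the components of $L$. Let $\tau_i$ be the pullback to $L_i\times D^2$ of a rotation-invariant $2$-form of integral one supported in an annulus in the interior of $D^2$, and put $\tau=\sum\tau_i$. For a component $K$ of $\tilde L$ over $L_i$, let $\tau_K$ be the restriction of $e_K^{-1}p^*\tau_i$ to the tube around $K$. Put $\tau_S=\sum_K\tau_K$.

Define $\nabla_S$ on $TW_S$ by pulling back $\nabla$ outside $F\times D^2$. Over $F\times D^2$, the manifold $W_S$ is a flat disk bundle over a cover of $F$. Use the pulled-back connection in the base directions. On the tangent bundle of a fiber with ramification index $e$, the pulled-back trivialization along the boundary has index $1-e$. We can therefore extend the connection over the fiber, invariantly under rotation, with Euler form equal to $1-e$ times the rotation-invariant form of integral one obtained above.

Over $F\times D^2$, each of $\nabla$ and $\nabla_S$ is locally a sum of two connections pulled back from surfaces. Their Pontryagin forms thus vanish there, and
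\[
\int_{W_S}p_1(\nabla_S)=n\int_Wp_1(\nabla).
\]
The Euler form of $\tilde v^\perp$ is
\begin{equation}\label{euler}
\omega_S=p^*\omega+\sum_K(1-e_K)\tau_K=p^*(\omega-\tau)+\tau_S .
\end{equation}
Our hypotheses say that $\omega$, $\tau$ and $\tau_S$ are exact, so $\omega_S$ is exact. This proves the first assertion.

\emph{Step 3: the linking term.} Write $\omega-\tau=d\eta$, with $\eta$ a constant multiple of $d\varphi$ near each $L_i$. The number $n_i$ of cycles of the meridian of $L_i$ on $S$ is the sum of the degrees of the maps $K\to L_i$. By \eqref{euler},
\[
\langle\omega_S,\omega_S\rangle=n\int_Y\eta\wedge d\eta+2\sum_in_i\int_Y\eta\wedge\tau_i+\langle\tau_S,\tau_S\rangle .
\]
In the last term, we may move the support of one factor to smaller annuli. Indeed, this changes that factor by $d\beta$, where $\beta$ is supported in the tubes and locally pulled back from the disks, and $\beta\wedge\tau_S=0$. The two factors now have disjoint supports, and their pairing is $\lk(p)$. Lemma~\ref{CW} gives
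\[
\theta(\tilde v)+\lk(p)=\frac nk\int_Wp_1(\nabla)-\frac3k\sigma(W_S)-n\int_Y\eta\wedge d\eta-2\sum_in_i\int_Y\eta\wedge\tau_i .
\]
Every term on the right depends only on the character of $S$.
\end{proof}

\section{Changing one cover at a time}

We use surgery on Y-graphs, in the form developed by M.~Goussarov and K.~Habiro; see \cite{GGP}. A \emph{Y-graph} is an embedded framed graph consisting of a tripod with a loop, called a leaf, at each of its three ends. Surgery on it replaces its handlebody neighborhood by another handlebody for which the same classes in the first homology of the boundary bound. In particular, it preserves rational null-homology and linking numbers of cycles in the complement. If a leaf bounds a disk that induces its framing and is otherwise disjoint from the graph, then the surgery does not change a neighborhood of the graph and the disk, relative to its boundary \cite[Lemma~2.2]{GGP}.

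Two $3$-manifolds are \emph{Y-equivalent} if they are related by a sequence of such surgeries. By a theorem of S.~Matveev \cite{Matveev}, this happens if and only if there is an isomorphism of their first homology groups that preserves the torsion linking forms.

\subsection{Colored links}

Let $P$ and $P^*$ be the sets of nonzero vectors and nonzero covectors of $\ff^3$. A matrix and its transpose fix subspaces of the same dimension, so the actions of $GL_3(\ff)$ on $P$ and $P^*$ have the same character. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis, let $\one=(1,1,1)$, and define transvections
\[
t_j(u)=u+u_j\,(\one+\varepsilon_j),\qquad j=1,2,3 .
\]
The vector $u$ is moved by $t_j$ when $u_j=1$. The covector $\psi$ is moved by $t_j$ when $\psi(\one+\varepsilon_j)=1$, and the three vectors $\one+\varepsilon_j$ add up to zero. Therefore
\begin{equation}\label{key}
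\one\text{ is the only point of }P\sqcup P^*\text{ moved by all of }t_1,t_2,t_3 .
\end{equation}

In this section $G$ is either $G_7=GL_3(\ff)$ or $G_4=\langle t_1,t_2,t_3\rangle$. Let $O\subset P$ be the orbit of $\one$, and let $\cC$ be the conjugacy class of $t_1$ in $G$. For $G_7$, we have $O=P$, and $\cC$ is the set of transvections. For $G_4$, we have $O=\{\one,\varepsilon_1,\varepsilon_2,\varepsilon_3\}$, and $t_j$ acts as the transposition of $\one$ and $\varepsilon_j$. Thus $G_4$ is the symmetric group of $O$, and $\cC$ is the set of transpositions. In this case $P=O\sqcup O_3$ and $P^*=O_6\sqcup\{\mathrm{pt}\}$, where $O_3$ is the set of partitions of $O$ into two pairs and $O_6$ is the set of pairs in $O$. This is the relation behind S.~Recillas's trigonal construction \cite{Recillas}.

Both groups have the following properties.
\begin{enumerate}
\item[(i)] Three elements of $\cC$ generate $G$, and their $2$-cycles on $O$ are the edges of a tree with vertex set $O$.
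\item[(ii)] $G$ acts transitively on the pairs $(t,u)\in\cC\times O$ such that $t$ moves $u$.
\item[(iii)] If $u\neq u'$ in $O$, then some element of $\cC$ moves $u$ and fixes $u'$.
\end{enumerate}
For $G_4$ these are clear. For $G_7$, the elementary matrices $E_{12},E_{23},E_{31}$ generate, and their six $2$-cycles connect seven points, which gives (i). Write a transvection as $u\mapsto u+\psi(u)b$. If it moves $u$, then $u$, $b$ and another nonzero vector of $\ker\psi$ form a basis, which gives (ii). For (iii), choose $\psi$ with $\psi(u)=1$ and $\psi(u')=0$.

\begin{defin}
A \emph{colored link} is a framed oriented link $L\subset S^3$ with a surjection $\rho:\pi_1(S^3\sm L)\to G$ that takes meridians into $\cC$. We write $X_S\to S^3$ for the cover given by a $G$-set $S$.
\end{defin}

Our starting examples will be split links. Let $D(J)$ denote the double cover of $S^3$ branched along a link $J$.

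\begin{lem}\label{split}
Let $L$ be the split union of links $J_1,\dots,J_r$. Let $s_1,\dots,s_r$ be permutations of a finite set $S$, of order at most two, that generate a transitive group, and let all meridians of $J_i$ act by $s_i$. If $s_i$ has $m_i$ cycles of length two, then the cover is the connected sum of $m_i$ copies of each $D(J_i)$ and $\sum m_i-|S|+1$ copies of $S^1\times S^2$. It is a torsion cover, and its $\lk$ depends only on the framed oriented links $J_i$ and the numbers $|S|,m_1,\dots,m_r$.
\end{lem}
\begin{proof}
Enclose the $J_i$ in disjoint balls. The complement of the balls is covered trivially. The $i$th ball is covered by one ball for each fixed point of $s_i$ and one twice-punctured $D(J_i)$ for each $2$-cycle. The pieces are assembled along a connected graph with $|S|$ vertices and $\sum m_i$ edges, which gives the first claim. By the transfer, the preimage of $J_i$ is rationally null-homologous in each piece. So the cover is torsion, and $\lk$ is a sum over the pieces.
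\end{proof}

\begin{lem}\label{double}
Every $3$-manifold is Y-equivalent to $D(J)$ for some link $J\subset S^3$.
\end{lem}
\begin{proof}
Let $A$ be the linking matrix of a surgery presentation. Modulo $2$, a symmetric matrix is congruent to a sum of blocks of size at most two, and $GL_m(\zz)\to GL_m(\ff)$ is onto. So we may assume that each row of $A$ has at most one odd entry off the diagonal. Attach $m$ bands to a disk in $S^3$, with the feet of two bands interlaced exactly when the corresponding entry is odd. The Gordon--Litherland form of this surface agrees with $A$ modulo $2$ off the diagonal. Passing one band through another changes an off-diagonal entry by $\pm2$, and a half twist changes a diagonal entry by $\pm1$. We can thus make the form equal to $A$. The double cover of $B^4$ branched along the pushed-in surface is a $2$-handlebody with intersection form $A$ \cite{GL}. Its boundary $D(J)$ therefore has the required homology and linking form.
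\end{proof}

A \emph{lasso} is a loop in $S^3\sm L$ that follows a path to a point near $L$, goes once around a meridian, and returns along the path. Lassos generate $\pi_1(S^3\sm L)$. For a colored link, every element of $\cC$ is the monodromy of a lasso. The lift of a lasso at a sheet fixed by its monodromy is null-homotopic in the branched cover, and so is every lift of its square.

\begin{lem}\label{tokens}
Fix a colored link and a base point in its complement. Let $u\in O$, and let $u'$ be a point of a $G$-set $S$. Suppose that some element of $\cC$ moves $u$ and fixes $u'$. Then every element of $\pi_1(X_O,u)$ is represented by the lift at $u$ of a loop $\gamma$ such that $\rho(\gamma)=1$ and the lift of $\gamma$ at $u'$ is null-homotopic in $X_S$.
\end{lem}
\begin{proof}
Let $\Pi$ be the subgroup generated by three lassos with monodromies as in (i). It maps onto $G$. Up to homotopy in $X_O$, the lifts of elements of $\Pi$ are edge paths in a tree. They therefore join each point of the fiber to $u$ by a well-defined homotopy class of paths. Use these paths to close up the lift of any loop $\gamma$ at a sheet $w$, and call the result $[\gamma]_w\in\pi_1(X_O,u)$. The group $\pi_1(X_O,u)$ is generated by the classes $[\mu]_w$, where $\mu$ is a lasso and $\rho(\mu)$ moves $w$.

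The classes represented as in the lemma form a subgroup, so it suffices to treat $[\mu]_w$. By (ii) and the hypothesis, there is $\zeta\in\Pi$ whose monodromy takes $u$ to $w$ and takes $u'$ to a fixed point of $\rho(\mu)$. Choose a lasso $\mu_0\in\Pi$ with $\rho(\mu_0)=\rho(\mu)$, and let $\gamma=\zeta\mu\mu_0\zeta^{-1}$. Then $\rho(\gamma)=1$ and $[\gamma]_u=[\mu]_w$. In the lift at $u'$, both lassos lift to null-homotopic loops.
\end{proof}

\subsection{Changing the manifold}

\begin{prop}\label{surgery}
Let $(L,\rho)$ be a colored link such that $X_P$ and $X_{P^*}$ are torsion covers, and let $Y$ be Y-equivalent to $X_O$. Then there is a colored link $(L',\rho')$ with $X'_O\cong Y$ and with $X'_S\cong X_S$ for every other orbit $S$ of $P\sqcup P^*$. The new covers are torsion and have the same values of $\lk$ as the old ones.
\end{prop}
\begin{proof}
It is enough to realize surgery on a single Y-graph $C'\subset X_O$.

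\emph{Step 1: the move.} Call an embedded tree $T\subset S^3$ \emph{special} if:
\begin{itemize}
\item it consists of three disjoint arcs $A_1,A_2,A_3$ and a tripod joining the base point to their midpoints;
\item it meets $L$ exactly in the six ends of the arcs; and
\item the two lassos that run along $T$ to the ends of $A_j$ have monodromy $t_j$.
\end{itemize}
Special trees exist by general position. Thicken $A_j$, slightly prolonged, to a thin disk $\Delta_j$ that crosses $L$ transversely at the two ends of $A_j$ and contains the last bit of the $j$th edge of the tripod. Let $C$ be the Y-graph made from the curves $\partial\Delta_j$ and the part of the tripod outside the disks. The leaves are framed by the disks, and the edges are framed arbitrarily.

The graph $C$ lies in $S^3\sm L$ and has trivial monodromy, since $t_j^2=1$. Surgery on $C$ turns $S^3$ into $S^3$ and $(L,\rho)$ into a new colored link. On each cover, its effect is surgery on all the lifts of $C$. It therefore preserves the torsion condition and $\lk$.

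Consider the lift of $C$ centered at a sheet $u$. If $t_j$ fixes $u$, then its $j$th leaf bounds a lift of $\Delta_j$, whose interior misses all the lifts of $C$. Surgery on this lift can be ignored. By \eqref{key}, the only surgery that remains is on the lift $\hat C\subset X_O$ centered at $\one$. It remains to choose $C$ so that $\hat C$ is isotopic to $C'$.

Let $\hat T\subset X_O$ be the lift of the tripod at $\one$, together with the three components of the preimages of the $A_j$ that it meets. Each of these components is a circle that doubly covers $A_j$. It is the core of an annulus over $\Delta_j$, and the $j$th leaf of $\hat C$ is a boundary component of that annulus. So $\hat C$ and $\hat T$ are isotopic as unframed graphs.

\emph{Step 2: the homotopy class.} Let $u$ and $u'$ be the two points of $\hat T$ over the midpoint of $A_j$, with $u$ on the tripod. Insert into $A_j$, next to the midpoint, a loop $\gamma$ with trivial monodromy, and perturb to keep $T$ embedded. The tree is still special. The $j$th circle of $\hat T$ acquires the lift of $\gamma$ at $u$ and the reverse of the lift at $u'$. By (iii) and Lemma~\ref{tokens}, we can make the first lift arbitrary in $\pi_1(X_O)$ and the second null-homotopic. Doing this for each $j$, we make $\hat T$ homotopic to $C'$.

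\emph{Step 3: the isotopy class.} Now $\hat T$ and $C'$ are related by isotopies and finitely many crossing changes. Each crossing change pushes a finger of $\hat T$ along a framed arc $\delta$, whose interior misses $\hat T$, and through $\hat T$ at the other end of $\delta$. We show that any one of these can be realized by changing $T$.

By general position, $\delta$ projects to an embedded arc $\bar\delta\subset S^3\sm L$ that meets $T$ only at its ends. Perform the corresponding crossing change on $T$. This is a homotopy in the complement of $L$, so $T$ stays special. Upstairs, a finger is pushed along each lift of $\bar\delta$ that starts on $\hat T$. This is an isotopy of $\hat T$ unless the lift also ends on $\hat T$.

The graph $\hat T$ meets each fiber in at most two points. So besides $\delta$, at most one lift $\delta'$ starts on $\hat T$. Suppose that it also ends there. By (iii), we can insert into $\bar\delta$ a thin lasso whose monodromy fixes the sheet of $\delta$ and moves that of $\delta'$. This changes $\delta$ by an isotopy in the complement of $\hat T$, which pushes it across an unramified strand of $\tilde L$. The other lift now ends at a third point of the fiber, and that point is not on $\hat T$. The crossing change on $T$ then has exactly the required effect.

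\emph{Step 4: the framing.} We may now assume that $\hat C$ and $C'$ agree as unframed graphs. Their framings differ by half twists in the edges and full twists in the leaves. The edges of $C$ lift homeomorphically, so we can adjust the former directly. A half twist in the strip $\Delta_j$, between the midpoint and one end of $A_j$, lifts to two half twists of the same sign in the annulus. This adjusts the latter.
\end{proof}

\subsection{Changing the $\spinc$ structure}

\begin{lem}\label{spinc}
Let $p:X\to S^3$ be branched along an oriented link $L$.
\begin{enumerate}
\item[(a)] The $\spinc$ structure $\ft(p)$ of the lift $\tilde v$ is the same for all nowhere zero fields $v$ that are longitudinal near $L$. In particular, $s(p^{-1}\xx)=\ft(p)$ for every generator $\xx$. It is torsion if and only if $p$ is a torsion cover.
\item[(b)] Suppose that all ramification indices are at most two. Reversing the orientation of a component $K$ of $L$ changes $\ft(p)$ by $\pm\PD[R]$, where $R$ is the ramified part of $p^{-1}(K)$ and the sign is universal.
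\end{enumerate}
\end{lem}
\begin{proof}
(a) Two such fields differ, relative to the tube, by a class in $H_1(S^3\sm L)$. Their lifts differ by its transfer. This group is generated by meridians, whose preimages bound disks in $X$. The other claims follow from \eqref{lifted} and \eqref{euler}.

(b) Change $v$ in the tube around $K$, invariantly under rotation, so that it turns through the radial direction and is reversed near $K$. This is Reeb turbulization, which changes a $\spinc$ structure by the dual of the core, up to a universal sign \cite{Turaev}. Upstairs, the same operation takes place along every component of $p^{-1}(K)=R\cup R_0$. The transfer of $[K]=0$ is $2[R]+[R_0]$, so $[R]+[R_0]=-[R]$.
\end{proof}

For a colored link, write $\ft_S$ for the structure on $X_S$ given by Lemma~\ref{spinc}. The next proof combines part (b) with a move of J.~Montesinos \cite{Montesinos}.

\begin{prop}\label{shift}
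Let $G=G_4$, let $(L,\rho)$ be a colored link, and let $b\in H_1(X_O)$. Then there is a colored link with
\[
(X'_O,\ft'_O)\cong(X_O,\ft_O+\PD(b))
\]
and with $(X'_S,\ft'_S)\cong(X_S,\ft_S)$ for every other orbit $S$ of $P\sqcup P^*$.
\end{prop}
\begin{proof}
A transposition has two $2$-cycles on $O_6$, lying over its one $2$-cycle on $O_3$. So $X_{O_6}\to X_{O_3}$ is an unbranched double cover, and $\ft_{O_6}$ is the pullback of $\ft_{O_3}$.

Put the base point next to a short arc $I\subset L$, and label $O=\{1,2,3,4\}$ so that the meridian of $I$ acts as $(12)$. Let $u=1\in O$ and $u'=\{14|23\}\in O_3$. The transposition $(14)$ moves $u$ and fixes $u'$. By Lemma~\ref{tokens}, there is a loop with trivial monodromy whose lift at $u$ represents $b$ and whose lift at $u'$ is null-homotopic. Follow it by a lasso with monodromy $(23)$, which fixes both sheets and so changes neither class. Perturb the result to an embedded arc $\delta$ joining the two ends of $I$.

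A thin ball $B$ around $\delta$ meets $L$ in two strands. Identify $B$ with $D^2\times[0,1]$ so that $\delta$ is horizontal and both strands are vertical and point upward. Seen along $\delta$, their colors are $(12)$ and $(13)$. Replace these strands by the braid with three half twists. The coloring extends over the new braid, because the two colors satisfy the braid relation.

On each of $O$ and $O_3$ the colors act as two distinct overlapping transpositions. The preimage of $B$ in $X_O$ or $X_{O_3}$ is thus a union of balls, both before and after the move. The same follows for $X_{O_6}$. Hence the covers are unchanged, as is the double cover $X_{O_6}\to X_{O_3}$. The $\spinc$ structures are also unchanged. Indeed, a field outside $B$ that is longitudinal near the link and extends over $B$ also extends with either oriented braid as flow lines, since the only obstruction is its degree on $\partial B$. The two lifted fields then agree outside a union of balls.

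The move exchanges the connections of the two strands, so $I\sm B$ now closes up to a component $K$ of the new link. In $X_O$, the ramified part of the preimage of $K$ is homologous, up to sign, to the ramified lift of $I$ closed up by the lift of $\delta$ on the sheet moved by both colors. That sheet is $u$, so the class is $\pm b$. In $X_{O_3}$ the sheet moved by both colors is $u'$, and the class is $0$. Now reverse the orientation of $K$. By Lemma~\ref{spinc}(b), $\ft_O$ changes by $\pm\PD(b)$, while $\ft_{O_3}$ and its pullback $\ft_{O_6}$ do not change. Replacing $b$ by $-b$ at the outset if necessary completes the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
The grading $\tgr$ is normalized, and it obeys the covering law by Proposition~\ref{exists}. Let $a=\tgr+f$ be a normalized absolute lift that satisfies \eqref{law} on grid diagrams. Then $f$ vanishes on $S^3$ and on $S^1\times S^2$ with its torsion $\spinc$ structure. Extend $f$ additively over disjoint unions. Subtracting the two versions of \eqref{law} gives
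\begin{equation}\label{relation}
f(X,\ft(p))=f(X',\ft(p'))
\end{equation}
for any torsion covers $p:X\to S^3$ and $p':X'\to S^3$ with the same branch link and character. We must show that $f=0$.

Given $Y$, use Lemma~\ref{double} to find $J$ with $D(J)$ Y-equivalent to $Y$. Take the split union of $J$ and two unknots, colored by $t_1,t_2,t_3\in G_4$. By Lemma~\ref{split}, all of its covers are torsion and $X_O=D(J)$. By Proposition~\ref{surgery}, we can change $X_O$ to $Y$, or to any manifold Y-equivalent to $Y$, without changing the manifolds $X_{O_3}$ and $X_{O_6}$. For the resulting colored link, \eqref{relation} reads
\begin{equation}\label{trigonal}
f(Y,\ft_O)=f(X_{O_6},\ft_{O_6})-f(X_{O_3},\ft_{O_3}).
\end{equation}

\emph{Step 1: $f(Y,\ft)$ does not depend on $\ft$.} Every torsion $\spinc$ structure on $Y$ has the form $\ft_O+\PD(b)$ with $b$ torsion. Apply Proposition~\ref{shift}. The new covers are torsion by Lemma~\ref{spinc}(a), and the right side of \eqref{trigonal} is unchanged. So $f(Y,\ft_O+\PD(b))=f(Y,\ft_O)$. From now on we write $f(Y)$.

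\emph{Step 2: $f$ is constant on Y-equivalence classes.} By Step~1, the right side of \eqref{trigonal} depends only on the manifolds $X_{O_3}$ and $X_{O_6}$. These are the same for every $Y$ in the class of $D(J)$.

\emph{Step 3: $f$ is additive under connected sum.} By Step~2 and Lemma~\ref{double}, it suffices to consider $Y_1=D(J_1)$ and $Y_2=D(J_2)$. Color the split union of $J_1$ and $J_2$ by the two generators of $(\zz/2)^2$. The regular action together with two fixed points has the same character as the union of the three transitive actions on two points. Write $Z=Y_1\#Y_2$. By Lemma~\ref{split} and \eqref{relation},
\[
f(Y_1)+f(Y_2)=f\big(Z\#Z\#(S^1\times S^2)\big)-f\big(Z\#(S^1\times S^2)\big).
\]
The right side depends only on $Z$. Applying the same identity to $J_1\#J_2$ and the unknot shows that it equals $f(Z)$.

\emph{Step 4: conclusion.} We prove in Lemma~\ref{lens} that $f$ vanishes on lens spaces. By the classification of linking forms \cite{Wall,KK}, every nonsingular symmetric linking form becomes an orthogonal sum of forms on cyclic groups after suitable cyclic forms are added to it. Each cyclic form is the linking form of a lens space. So for some connected sum $\Lambda$ of lens spaces, $Y\#\Lambda$ is Y-equivalent to a connected sum of lens spaces and copies of $S^1\times S^2$. Steps~2 and~3 give $f(Y)=f(Y\#\Lambda)=0$.
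\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
We first check that $\#^4Y$ and $\#^4(-Y)$ are Y-equivalent. Let $N$ be the exponent of the torsion subgroup $H$ of $H_1(Y)$. By Lagrange's theorem there is an integer quaternion of norm $2N-1$. Multiplication by it is an integer $4\times4$ matrix $Q$ with $Q^TQ\equiv-I\pmod N$. This matrix acts invertibly on $H^4$ and negates the linking form of $\#^4Y$. Matveev's theorem now applies.

Choose $J$ with $D(J)$ Y-equivalent to $Y\#Y$. Take the split union of $J$ and two unknots, colored by $E_{12},E_{23},E_{31}\in G_7$. A transvection has two $2$-cycles on each of $P$ and $P^*$. By Lemma~\ref{split}, $X_P$ and $X_{P^*}$ are both $D(J)\#D(J)$, and they are torsion covers with the same $\lk$. Use Proposition~\ref{surgery} to change $X_P$ to $\#^4Y$. The inverse transpose automorphism of $G_7$ preserves $\cC$ and exchanges $P$ and $P^*$. So we can use the proposition again to change $X_{P^*}$ to $\#^4(-Y)$, leaving $X_P$ alone. This produces $p$ and $p'$.

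For any such covers, Proposition~\ref{exists} gives $\tgr(p^{-1}\xx)=\tgr(p'^{-1}\xx)$. The graded K\"unneth formula and duality \cite{OS2,OS3} show that $c(Y_1\#Y_2)=c(Y_1)+c(Y_2)$ and $c(-Y)=-c(Y)$. Hence
\[
\Gr_0(p^{-1}\xx)+4c(Y)=\Gr_0(p'^{-1}\xx)-4c(Y),
\]
which is \eqref{formula}.

If $Y$ is an integer homology sphere, start with $J$ the unknot, so that both covers are $S^3$, and change only $X_P$. Since $c(S^3)=0$, the last assertion follows.
\end{proof}

\section{Lens spaces and unbranched covers}

Lens spaces were the obstacle found in \cite{LL}. With branching, each of them appears in a relation whose other terms are all spheres.

\begin{lem}\label{lens}
Let $f$ be an invariant of $3$-manifolds that satisfies \eqref{relation} and vanishes on $S^3$. Then $f$ vanishes on every lens space $L(n,q)$.
\end{lem}
\begin{proof}
Let $\xi=e^{2\pi i/n}$. The maps $r(z,w)=(\xi z,\xi^qw)$ and $h(z,w)=(\bar z,\bar w)$ generate a dihedral group $\Gamma$ of order $2n$ acting on $S^3\subset\mathbb C^2$. The quotient is $S^3$, and the branch set is the two-bridge link whose double branched cover is $S^3/\langle r\rangle=L(n,q)$. The $\Gamma$-sets
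\[
\Gamma\sqcup\{\mathrm{pt}\}\sqcup\{\mathrm{pt}\}\qquad\text{and}\qquad\Gamma/\langle r\rangle\sqcup\Gamma/\langle h\rangle\sqcup\Gamma/\langle rh\rangle
\]
have the same character: on each of them, every element other than the identity has exactly two fixed points. The involutions $h$ and $rh$ are rotations by $\pi$ about great circles, so their quotients are $S^3$. Thus the first cover is $S^3\sqcup S^3\sqcup S^3$ and the second is $L(n,q)\sqcup S^3\sqcup S^3$. All components are rational homology spheres, so the covers are torsion and \eqref{relation} applies.
\end{proof}

The case $n=2$ shows that the linking term in \eqref{law} is needed. Here the link is a Hopf link. Give it the Seifert framing, and let $\epsilon=\pm1$ be its linking number. A connected regular cover of degree $d$ with ramification indices $e_1,e_2$ has $\lk=2d\epsilon/e_1e_2$. The two covers in the proof therefore have $\lk=6\epsilon$ and $\lk=5\epsilon$. If $\tgr+f(Y)$ satisfied \eqref{law} with the linking terms omitted, we would have $f(\mathbb{RP}^3)-f(S^3)=-\epsilon/4$ for both signs $\epsilon$. So no absolute grading that refines $\Gr$ satisfies the uncorrected law.

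Both normalizations are needed as well. By the transfer, the Betti numbers of a cover depend only on its character. Combined with Theorem~\ref{main}, this shows that the absolute lifts obeying the covering law are exactly $\tgr+r_0+r_1b_1(Y)$, with $r_0,r_1\in\qq$.

Finally, branching is needed, even if one is told how $\tgr$ behaves under every unbranched cover.

\begin{prop}\label{unbranched}
There is a normalized absolute lift $a\neq\tgr$ that refines $\Gr$, behaves like $\tgr$ under connected sum and orientation reversal, and satisfies
\[
a(p^{-1}\xx)-n\,a(\xx)=\tgr(p^{-1}\xx)-n\,\tgr(\xx)
\]
for every unbranched $n$-fold cover $p$ and every generator $\xx$ with $s(\xx)$ torsion.
\end{prop}
\begin{proof}
We use a signed form of the Seifert volume. If $M$ is Seifert fibered with geometry $\widetilde{SL}_2$, let $\nu(M)=\chi^2/e_0$, where $\chi$ is the Euler characteristic of the base orbifold and $e_0$ is the Euler number. Put $\nu(M)=0$ for all other prime manifolds, and extend $\nu$ additively under connected sum. Then $\nu(-Y)=-\nu(Y)$.

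A cover of degree $d_1$ on the base and $d_2$ on the fiber multiplies $\chi$ by $d_1$ and $e_0$ by $d_1/d_2$ \cite{NR}, so it multiplies $\nu$ by its degree $d_1d_2$. A finite cover of a prime manifold has geometry $\widetilde{SL}_2$ only if the manifold itself does. A cover of a connected sum is a connected sum of covers of the summands and copies of $S^1\times S^2$. It follows that $\nu$ is multiplicative under all finite covers. Since $\nu=\pm1/42$ on the Brieskorn sphere $\Sigma(2,3,7)$, we can take $a=\tgr+\nu$.
\end{proof}

\section{Directions for future research}

Formula \eqref{formula} is three-dimensional, but we know that it is independent of the choice of covers only through Proposition~\ref{exists}. A direct proof, by moves on colored grid diagrams, would give a construction of $\tgr$ that is independent of the signature theorem. It would also be useful to bound the size of the link in Theorem~\ref{seven} in terms of a Heegaard diagram for $Y$.

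Our proof of uniqueness uses irregular covers with symmetric and dihedral monodromy. Among absolute gradings that refine $\Gr$, do the instances of \eqref{law} with abelian monodromy already single out $\tgr$?

Lastly, we have treated only torsion $\spinc$ structures, where $\tgr$ is defined. In general the grading takes values in homotopy classes of plane fields \cite{RH}, and these also lift to branched covers. We do not know a characterization of that grading analogous to Theorem~\ref{main}.

\end{document}
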